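# Taming Rational Metric Temporal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the extensions of MITL by the rational modalities Rat and URat of RatMTL and by their past versions, over finite timed words in pointwise time. A decidable algebraic condition divides these modalities into *tame* and *wild* ones. For every set of them that is closed under scaling of intervals, satisfiability is EXPSPACE-complete if all are tame, $\mathbf F_{\omega^\omega}$-complete if wild modalities occur in exactly one direction of time, and undecidable otherwise. Our second main result concerns arbitrary regular modalities, with any number of time thresholds. Such a modality is tame iff it is definable in EMITL, iff a timed automaton can check it. In particular, non-adjacent PnEMTL is no more expressive than EMITL with past, which answers a question of Krishna, Madnani, Mazo and Pandya.

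## 1 Introduction

The cost of reasoning in a real time logic depends sharply on its modalities. Over finite timed words, satisfiability is EXPSPACE-complete for MITL [2], decidable but not primitive recursive for MTL [15], and undecidable for MTL with past [3]. Krishna, Madnani and Pandya [9] introduced RatMTL, whose modalities Rat and URat match a rational expression against the events in, or leading up to, a time interval. They proved that RatMTL is decidable and examined three fragments: MITL+UM is EXPSPACE-complete, MITL+URat is in 2EXPSPACE, and MITL with modulo counting is $\mathbf F_{\omega^\omega}$-hard. The last result shows that forbidding punctual intervals does not keep the complexity low.

Later work found better sufficient conditions. Ho [6] showed that Wilke's EMITL [18], which is essentially MITL+URat, is EXPSPACE-complete. The same bound holds for *non-adjacent* PnEMTL and 1-TPTL, with past [11]. Imposing non-adjacency in only one direction of time retains decidability [13], extending [14]. On the negative side, open 1-TPTL is not primitive recursive, and is undecidable with past [9, 13]. These results treat particular fragments and leave the boundary between them undetermined.

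Our first main result determines this boundary for all modalities of RatMTL and their past versions (Theorem 5). One algebraic identity separates the elementary modalities from the hyper-Ackermannian ones. Any two of the latter that look in opposite directions give undecidability. The lower bounds build on the channel encoding of [15] and the parity argument of [9]. The new difficulty is that an arbitrary modality may be unable to ignore events, or even to distinguish their labels.

Our second main result is that the tame modalities are exactly those definable in EMITL (Theorem 7). This holds for all regular modalities with one reference point, the kind of modality studied in [10, 12], and it answers the question in [12, Section 6] of whether non-adjacent PnEMTL is stronger than EMITL. The closest earlier result is due to Ho and Madnani [7], who expressed in EMITL the existence of a regular factor inside one interval. We borrow from [6, 7] the idea that witnesses of long duration are sparse enough to be counted. A related collapse for unilateral TPTL appears in [8].

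## 2 Timed Temporal Logics

A timed word is a finite sequence of *events* $(\sigma_1,\tau_1)\cdots(\sigma_n,\tau_n)$, where the $\sigma_i$ are sets of propositions and $0=\tau_1\le\dots\le\tau_n$. As in [9], events may be simultaneous. A *block* is a maximal set of simultaneous events. *Slot* $m$ is the open interval $(m,m+1)$. The *phase* $\mathrm{ph}(x)$ of an event $x$ is the fractional part of its time stamp. The *reverse* of a word lists its events backwards, with time stamps $\tau_n-\tau_i$.

**Metric Temporal Logic.** MTL has Boolean connectives and the modality $\varphi\,\mathsf U_I\,\psi$, where $I$ has endpoints in $\mathbb N\cup\{\infty\}$, written in binary. It holds at $i$ if $\psi$ holds at some $j>i$ with $\tau_j-\tau_i\in I$, and $\varphi$ holds strictly between $i$ and $j$. MITL forbids punctual intervals $[k,k]$. Hardness for $\mathbf F_{\omega^\omega}$ is, as usual, under multiply recursive reductions.

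**Theorem 1 ([2, 15, 17]).** MITL satisfiability is EXPSPACE-complete. MTL translates, at elementary cost, into 1-clock alternating timed automata (1-ATA). These are closed under intersection, and their emptiness problem over finite words is in $\mathbf F_{\omega^\omega}$.

**Regular Modalities.** A modality takes a tuple of formulae as arguments. Each position is *labelled* by the vector of their truth values, and $\Gamma$ is the set of such vectors. A *future modality* $M$ consists of integer thresholds $0=k_0<k_1<\dots<k_r$ and a regular language $L$. Put $k_{r+1}=\infty$. The *view* from position $i$ is the word
$$[\dot v_0]\,w_0\,[v_1]\,w_1\cdots[v_r]\,w_r .$$
Here $v_s$ lists the labels at time $\tau_i+k_s$, and $w_s$ lists those in $(\tau_i+k_s,\tau_i+k_{s+1})$. The word $\dot v_0$ is $v_0$ with position $i$ marked, and the brackets are letters. $M$ holds at $i$ iff the view is in $L$. A *past modality* is a future modality evaluated on the reversed word.

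Let $\lambda M$ be $M$ with its thresholds multiplied by an integer $\lambda\ge1$. For a set $\mathcal M$ of modalities, MITL+$\mathcal M$ extends MITL by all $\lambda M$ with $M\in\mathcal M$. In a formula, a modality is written out as its thresholds and an NFA whose transitions carry Boolean conditions. This description counts towards the size of the formula.

For a regular $K\subseteq\Gamma^*$, the modalities of RatMTL take the following form.

- $\mathsf{Rat}_IK$ holds at $i$ if the labels in the *window* $\tau_i+I$ spell a word of $K$.
- $\mathsf{URat}_IK$ holds at $i$ if, for some $j>i$ with $\tau_j-\tau_i\in I$, the labels of $i+1,\dots,j$ spell a word of $K$.

EMITL is the logic of URat and its past version SRat, with non-punctual intervals. Its fragment $\mathrm{EMITL}_{0,\infty}$ uses only intervals $[0,c\rangle$ and $\langle c,\infty)$. A PnEMTL modality [11] asserts that there are positions, at distances in $I_1,\dots,I_m$ from $i$ in one direction, which together satisfy a regular condition. It is *non-adjacent* if no positive number occurs both as a left and as a right endpoint of these intervals.

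A modality is *bounded* if $w_r$ never affects membership in $L$. A letter is *neutral* if inserting or deleting unmarked copies of it never affects membership. We call a future or past modality *standard* if it is a Rat or URat modality, or is bounded and has a neutral letter.

A *temporal definition* states that $p\leftrightarrow M(\bar q)$ holds at every position, for propositions $p,\bar q$. The next lemma collects familiar constructions (compare [6, 18]) and is proved in Appendix A.

**Lemma 2.**

1. Languages of timed automata are effectively closed under reversal.
2. Each such language is the projection of the language of an MITL formula, computable at elementary cost.
3. Every $\mathrm{EMITL}_{0,\infty}$ formula has an equivalent timed automaton. Satisfiability is in PSPACE, even when subformulae are shared.

**Tame Modalities.** Let $h$ be a morphism into a finite monoid that recognises $L$. Choose an integer $\omega\ge2$ such that every $h(z^\omega)$ is idempotent. A *pattern* consists of words $v,y,x_0,\dots,x_r,z_1,\dots,z_r\in\Gamma^*$ and a marked position of $v$. A *bracketing* of $z$ is a word $a[b]c$ with $abc=z$.

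**Definition 3.** $M$ is *tame* if, for every pattern, membership in $L$ of
$$[\dot v]\,(yv)^\omega x_0\;\; z_1^\omega\pi_1z_1^\omega\,x_1\;\cdots\;z_r^\omega\pi_rz_r^\omega\,x_r \tag{1}$$
is independent of the bracketings $\pi_s$ of $z_s$. Otherwise $M$ is *wild*.

This is a property of the syntactic monoid of $L$, so it does not depend on $h$, $\omega$ or scaling. It is decidable: two bracketings of a word cut it into five factors, and only the images under $h$ of these factors and of the other pattern words matter. If $M$ is wild, then by changing one bracketing at a time we find a pattern in which a single change, from $\pi_s$ to $\pi'_s$, alters membership.

For Rat modalities, tameness reduces to the following conditions, required for all words $x,y,z$. We take $\omega$ to serve for $K$ as well.

- **(R)** $x(yz)^\omega\in K\iff x(yz)^\omega y\in K$.
- **(L)** $(yz)^\omega x\in K\iff z(yz)^\omega x\in K$.
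- **(R₀)** Condition (R), restricted to $x=e^\omega x'$ with $e$ nonempty.

**Proposition 4.** Non-adjacent PnEMTL modalities are tame. For $0<l<u<\infty$, the modalities of RatMTL behave as follows.

| Modality | Interval | Tame iff |
|---|---|---|
| $\mathsf{Rat}_IK$ | $[0,0]$ or $\langle0,\infty)$ | always |
| $\mathsf{Rat}_IK$ | $\langle0,l\rangle$ | (R₀) |
| $\mathsf{Rat}_IK$ | $\langle l,u\rangle$ | (L) and (R) |
| $\mathsf{Rat}_IK$ | $\langle l,\infty)$ | (L) |
| $\mathsf{Rat}_IK$ | $[l,l]$ | $K=\emptyset$ or $K=\Gamma^*$ |
| $\mathsf{URat}_IK$ | $[0,0]$ or non-punctual | always |
| $\mathsf{URat}_IK$ | $[l,l]$ | $K$ has no word $e^\omega xf^\omega$ with $e,f$ nonempty |

The proof is in Appendix B.

*Example 1.* Boolean combinations of languages $\Gamma^*K\Gamma^*$ satisfy (L) and (R). These include threshold counting and the Pnueli modalities.

*Example 2.* Modulo counting, $(aa)^*$ and the star-free language $\Gamma^*a$ all violate (R₀).

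*Example 3.* The language $c\{a,b\}^*a$ gives a tame modality on $(0,1)$ and a wild one on $(1,2)$.

**Realising a Pattern.** We will twice use the following construction. Fix a pattern, bracketings $\pi_s$, and phases $t_j\in J_j$, where $J_1<\dots<J_m$ are disjoint open intervals with closures in $(0,1)$.

- For each $s\ge1$ and each $j$, place events in slot $k_s$, with phases in $J_j$, that spell $z_s^\omega\pi_sz_s^{\omega-1}$. The bracketed letters are exactly those at phase $t_j$. End the slot with $z_sx_s$.
- In slot $0$ do the same with $y[\dot v](yv)^{\omega-1}$, and end the slot with $yvx_0$.

The view from each of the $m$ marked events has the same image under $h$ as (1).

## 3 Satisfiability of MITL+$\mathcal M$ and Complexity

**Theorem 5.** Let $\mathcal M$ be any set of future and past modalities whose wild members are standard. Over finite timed words, satisfiability of MITL+$\mathcal M$ is

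1. EXPSPACE-complete, if $\mathcal M$ has no wild member;
2. $\mathbf F_{\omega^\omega}$-complete, if it has wild members and they all look in the same direction;
3. undecidable, if it has wild members in both directions.

The upper bounds hold without assuming that any modality is standard.

### 3.1 Proof of the Upper Bounds

By Theorem 7 below, each tame modality translates into $\mathrm{EMITL}_{0,\infty}$ in exponential time. Since subformulae are shared, the costs for the different modalities of a formula add up. Lemma 2.3 then gives membership in EXPSPACE. Hardness is inherited from MITL, which proves part 1.

For part 2, we may assume that all wild modalities are future ones. Otherwise mirror the formula and evaluate it at the last position. Flatten the formula into temporal definitions, using a fresh witness proposition for each subformula. By Theorem 7 and Lemma 2.2, each tame definition can be replaced by an MITL formula over further fresh propositions, and hence by a 1-ATA.

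The definition of a future modality is checked directly by a 1-ATA. A main thread resets its clock at each event to detect block boundaries. It records the state of a DFA for $L$ after the opening bracket and the part of the current block read so far. At each position it spawns a thread with the clock reset. That thread continues the DFA along the view, inserting brackets as the clock passes the thresholds, and accepts iff the outcome agrees with the witness.

The intersection of these automata has elementary size, so Theorem 1 applies. ∎

### 3.2 Proof of the Lower Bounds

**Schedules.** A *schedule* over an alphabet $A$ is a sequence $o_0\cdots o_{\ell-1}$ of writes $!a$, reads $?a$ and idle steps.

- It is *lossy* if a strictly increasing map sends each read to an earlier write of the same letter.
- It is *gainy* if a strictly increasing map sends each write to a later read of the same letter.

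Reversing a schedule and exchanging reads with writes exchanges the two properties. A schedule has both iff it is an error-free FIFO computation from the empty channel to the empty channel.

Whether a given NFA accepts a lossy schedule is the reachability problem for one lossy channel, which is $\mathbf F_{\omega^\omega}$-hard [5, 17]. By reversal, the same holds for gainy schedules. Whether it accepts a schedule with both properties is undecidable [4].

We let the NFA idle freely. We also assume that its schedules are *alternating*: consecutive writes carry different letters, and so do consecutive reads. To arrange this, replace $!a$ by $!a\,!\#$ and $?a$ by $?a\,?\#$ for a fresh letter $\#$. This changes neither property.

**Frames.** A *frame* of even period $R$ for a schedule is a timed word that ends at time $\ell R$ and has a block, called a *tick*, at each integer time. *Round* $n$ is the interval $(nR,(n+1)R)$, and the tick at its midpoint carries $o_n$. A timed automaton can check that a word is a frame for a schedule accepted by a given NFA.

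**Lemma 6.** Let $M$ be a wild standard future modality. From $A$ one can compute a number $H$, an even number $R_0$, and for each positive multiple $R$ of $R_0$ a condition $\Phi$, all primitive recursively. The condition uses private propositions and consists of a timed automaton and temporal definitions for scalings of $M$. It has two properties.

1. If a frame of period $R$ for an alternating schedule satisfies $\Phi$, then the schedule is gainy.
2. For a gainy schedule ending in $H$ idle steps, one can choose the events of the even slots, and positive integers $d,d_1,d_2,\dots$, as follows. Any frame of period $R$ for this schedule with those even slots can be labelled to satisfy $\Phi$, provided that the number of events in each $[2m-1,2m]$ lies in $d_m+d\mathbb N$.

*Proof.* Each round $n$ has an even slot $S(n,a)$ for each letter $a$, called a *track*. Some events of this track are marked as *tokens* with letter $a$. Each token is marked *live* or *dead*. The automaton checks two conditions.

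- **(T1)** If $o_n={!a}$, then some $a$-token has strictly greater phase than all other tokens of round $n$.
- **(T2)** An $a$-token of round $n$ is dead only if $o_n={?a}$ and its phase is strictly smaller than that of all other tokens of the round. The last $H$ rounds have no live token.

These conditions involve only the first and last tokens of each track. Phases in different tracks are compared by comparing a delay with an integer, so finitely many clocks suffice. Appendix C uses $M$ to enforce a third condition.

- **(T3)** Each live token $x$ has a successor token $x^+$ in the next round, with the same letter. If $x,y$ are live tokens of one round with different letters and $\mathrm{ph}(x)<\mathrm{ph}(y)$, then $\mathrm{ph}(x^+)<\mathrm{ph}(y^+)$.

For property 1, follow each write from its token in (T1) through successors until a dead token is reached. This happens by (T2). We claim that the writes being followed in any round form a final segment of the writes so far, and that their tokens have strictly increasing phases.

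The claim follows by induction on the round. By (T2), only the oldest of these tokens can be dead. Consecutive writes have different letters, so (T3) preserves the order of the others. The token of a new write differs from that of the preceding write, so it has greater phase by (T1). Thus writes die in order, at distinct later reads of their own letters, and the schedule is gainy.

For property 2, fix a matching of writes to reads. Give the $j$th write a phase interval $J_j$, with $J_1<J_2<\cdots$ as in Section 2. Give it one token with phase in $J_j$ in each round from the write to its matching read, where the token is dead. Then (T1) and (T2) hold. Appendix C supplies the remaining events and labels. ∎

For part 2 of Theorem 5, conjoin $\Phi$ with the automaton that checks frames, and convert the automata to MITL by Lemma 2.2. The result is satisfiable iff the NFA accepts a gainy schedule. For a wild past modality, use the mirror image of $\Phi$, Lemma 2.1 and lossy schedules.

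For part 3, take $\Phi$ for a wild future modality and the mirrored condition $\Phi'$ for a wild past modality. Use a common period and disjoint private propositions. A frame satisfying both has a schedule that is gainy and lossy.

Conversely, pad such a schedule with idle steps at both ends. Reversal exchanges even and odd slots, because $\ell R$ is even. Hence $\Phi$ prescribes the even slots and $\Phi'$ the odd ones. Each interval $[m,m+1]$ is then subject to exactly one counting constraint: from $\Phi$ if $m$ is odd, and from $\Phi'$ if $m$ is even. Choosing the sizes of the ticks from left to right satisfies them all. So the conjunction is satisfiable iff the NFA accepts an error-free computation. ∎

## 4 Automaton–Metric Temporal Logic Equivalences

This section concerns all regular modalities, standard or not.

**Theorem 7.** For a future or past modality $M$, the following are equivalent.

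1. $M$ is tame.
2. $M(\bar q)$ is equivalent, at all positions of all words, to an $\mathrm{EMITL}_{0,\infty}$ formula.
3. $M(\bar q)$ is equivalent in the same sense to an EMITL formula.
4. The temporal definition of $M$ is recognised by a timed automaton.

If $M$ is tame, the formula in 2 can be computed in exponential time, with shared subformulae.

By symmetry we treat a future modality. The main step is 1 ⇒ 2. The idea is to name a bounded number of landmarks in the word, and to recover a pattern for the view by comparing the thresholds with them. This works except at a sparse set of times, which we handle using the past.

**Notation.** Let $h$ be the transition morphism of the NFA for $L$, and let $N=h(\Gamma^*)$. Write $\mu\le\nu$ if $\mu\in N\nu N$, and $\mu\sim\nu$ if also $\nu\le\mu$. We use the *stability* of finite monoids [16]: if $\mu\nu\sim\nu$ then $\nu\in N\mu\nu$, and if $\nu\mu\sim\nu$ then $\nu\in\nu\mu N$.

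Fix a labelled timed word of length $n$, and put $\tau_0=-\infty$ and $\tau_{n+1}=\infty$. *Gap* $g\in\{0,\dots,n\}$ lies between positions $g$ and $g+1$. For $g\le g'$, the *factor* $(g,g')$ has label word $w(g,g')$ and *value* $h(g,g')=h(w(g,g'))$. For a position $i$ put
$$p_s=|\{j:\tau_j<\tau_i+k_s\}|,\qquad q_s=|\{j:\tau_j\le\tau_i+k_s\}|,\qquad p_{r+1}=n,$$
where $j$ ranges over $1,\dots,n$. Thus $v_s=w(p_s,q_s)$ and $w_s=w(q_s,p_{s+1})$.

**Plateaus.** A factor is *maximal* if no strictly larger factor has a $\sim$-equivalent value. It suffices to check the two one-letter extensions. A *plateau* is a maximal factor $(m,m')$ with $\tau_{m'+1}-\tau_m\ge1$.

Plateaus of the same value are not nested, so their left and right ends are ordered alike. Relative to $i$, the *name* $(\mu,d)$ denotes the $d$th plateau of value $\mu$ with $m'\ge q_0$. We allow names with $d\le D=(k_r+2)|N|$.

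**Lemma 8.** Each factor $(q_s,p_{s+1})$ lies in a named plateau whose value is $\sim h(w_s)$.

*Proof.* Extend the factor maximally within its $\sim$-class. We have $\tau_{q_s}\le\tau_i+k_s$ and $\tau_{p_{s+1}+1}\ge\tau_i+k_{s+1}$. So the result is a plateau, and it satisfies $m\le q_r$ and $m'\ge q_0$. The plateaus of value $\mu$ satisfying these two inequalities come first in the naming order. It remains to show that there are at most $D$ of them.

At most $|N|$ plateaus of value $\mu$ contain a given gap $g$. Otherwise two of them, $(m_1,m_1')$ and $(m_2,m_2')$ with $m_1<m_2$, have $h(m_1,g)=h(m_2,g)$. Then $h(m_1,m_2')=\mu$, contradicting maximality.

For each plateau in question, $(\tau_m,\tau_{m'+1}]$ meets $(\tau_i-1,\tau_i+k_r+1]$ in a half-open interval of length at least 1. This intersection contains an integer $t$, and the plateau contains the gap $|\{j:\tau_j<t\}|$. There are $k_r+2$ possible values of $t$. ∎

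**Certificates.** A *certificate* consists of names of plateaus $(m_s,m_s')$, with values $\mu_s$, for $0\le s\le r$, and of pairs $\eta_s\in N^2$ for $1\le s\le r$. An *$s$-peg* is a gap $g\in[m_{s-1},m'_s]$ such that
$$\big(h(m_{s-1},g),\,h(g,m'_s)\big)=\eta_s.$$
The certificate is *valid* at $i$ if its plateaus exist and the following hold.

- **(C1)** For each $s$, the factor $(q_s,p_{s+1})$ lies in $(m_s,m_s')$, and $h(w_s)\sim\mu_s$.
- **(C2)** For each $s\ge1$, some $s$-peg is $\le p_s$ and some $s$-peg is $\ge q_s$.
- **(C3)** For some $y\in\Gamma^*$, we have $h(yv_0)\,h(q_0,m_0')=h(q_0,m'_0)$.

**Lemma 9.** Take a valid certificate, with first and last $s$-pegs $g_s$ and $g'_s$. Put $g_0=q_0$ and $g'_{r+1}=n$. Then the view from $i$ has the same image under $h$ as a word (1) with $\dot v=\dot v_0$, with $y$ from (C3), and with
$$z_s=w(g_s,g_s'),\qquad x_s=w(g_s,g'_{s+1}).$$

*Proof.* By (C2), $z_s=a_sv_sc_s$, where $a_s=w(g_s,p_s)$ and $c_s=w(q_s,g_s')$. Since $g_s$ and $g_s'$ are both pegs, $h(m_{s-1},g_s)h(z_s)=h(m_{s-1},g_s)$. So right multiplication by $h(v_sc_sa_s)$ fixes $h(m_{s-1},p_s)$.

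The latter value lies between $\mu_{s-1}$ and $h(w_{s-1})$ in the order $\le$. By (C1) and stability, $h(w_{s-1})$ is a left multiple of it, and is therefore fixed too. Symmetrically, left multiplication by $h(c_sa_sv_s)$ fixes $h(w_s)$. In the same way, (C3) shows that left multiplication by $h(yv_0)$ fixes $h(w_0)$.

Without changing the image of the view, we may therefore insert $(yv_0)^\omega$ before $w_0$, and replace each $[v_s]$ with $s\ge1$ by
$$(v_sc_sa_s)^{\omega+1}[v_s](c_sa_sv_s)^{\omega+1}=v_sc_s\;z_s^\omega\;a_s[v_s]c_s\;z_s^\omega\;a_sv_s .$$
Now $a_sv_sw_sv_{s+1}c_{s+1}=x_s$, where the left factors are omitted for $s=0$ and the right factors for $s=r$. The result is (1). ∎

Call a time stamp *exceptional* if no certificate is valid at its positions. Validity depends on $i$ only through $\tau_i$.

**Lemma 10.** Each interval $[t,t+1)$ contains at most $(r+1)|N|^2$ exceptional time stamps.

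*Proof.* Let $\alpha_s=|\{j:\tau_j<t+k_s\}|$ and $\beta_s=|\{j:\tau_j<t+k_s+1\}|$. For $\tau_i\in[t,t+1)$ we have $q_0\le\beta_0\le p_1$, and for $s\ge1$,
$$q_{s-1}\le\alpha_s\le p_s\le q_s\le\beta_s\le p_{s+1}.$$
Give $\tau_i$ the $0$-colour $(h(v_0),h(q_0,\beta_0))$, and for $s\ge1$ the $s$-colour $(h(\alpha_s,p_s),h(p_s,\beta_s))$. At most $(r+1)|N|^2$ time stamps of the interval are the last of their $s$-colour for some $s$. Suppose that $\tau_i$ is not one of them. Lemma 8 provides plateaus satisfying (C1).

For $s\ge1$, choose $\eta_s$ so that $p_s$ is an $s$-peg. A later time stamp of the same $s$-colour has its corresponding gap $p_s'\ge q_s$. Since $m_{s-1}\le\alpha_s$ and $\beta_s\le m_s'$, the gap $p'_s$ is also an $s$-peg. This gives (C2).

Take a later time stamp of the same $0$-colour, with block $(p_0',q_0')$, and put $y=w(q_0,p_0')$. Then
$$h(yv_0)\,h(q_0,\beta_0)=h(y)\,h(p_0',q_0')\,h(q_0',\beta_0)=h(q_0,\beta_0).$$
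As $\beta_0\le m_0'$, this gives (C3). ∎

**Proof of Theorem 7, 1 ⇒ 2.** A *test* runs an NFA over the whole word, annotated with truth values of formulae already constructed. An untimed test marks only the current position $i$. A timed test asks for a second marked position $j$ with $\tau_j-\tau_i\bowtie c$, where $\bowtie\in\{<,\le,\ge,>\}$ and $c$ is a nonzero integer.

Tests translate into $\mathrm{EMITL}_{0,\infty}$ at polynomial cost. Take a disjunction over the states at the marked positions. Check the factor between them with one URat or SRat, and check the outer factors with untimed modalities that run to the ends of the word. Block boundaries are visible through $\bot\,\mathsf U_{(0,\infty)}\top$.

*Locating plateaus.* Tests define the positions $m'+1$ such that a plateau of value $\mu$ ends at $m'$. A maximal factor that touches an end of the word is a plateau automatically. With these annotations, an NFA with a number of states polynomial in $|N|$ and $D$ can locate the plateau with a given name. It can also locate the $s$-pegs of a certificate: it computes $h(m_{s-1},g)$, and guesses and verifies $h(g,m_s')$.

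*Checking validity.* Comparisons of such gaps with $p_s$ and $q_s$ are tests, because
$$g\le p_s\iff\tau_g<\tau_i+k_s,\qquad g\ge p_s\iff\tau_{g+1}\ge\tau_i+k_s,$$
and similarly for $q_s$, with $\le$ and $>$. The comparisons are untimed when $s=0$ or when they concern an end of the word. This expresses (C2) and the containments in (C1).

Given containment, Lemma 8 shows that $h(w_s)\sim\mu_s$ iff no named plateau containing $(q_s,p_{s+1})$ has value strictly above $\mu_s$. Condition (C3), for a given value of $h(y)$, is untimed. So validity is a Boolean combination of tests, and so is being exceptional.

*Non-exceptional positions.* By Lemma 9 and tameness, the truth of $M$ is determined by the values $h(\dot v_0)$, $h(v_0)$, $h(y)$, $h(x_s)$ and $h(z_s)$ of a valid certificate. Each of these is checked by an untimed test. Take the disjunction over all certificates and all accepting tuples of values.

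*Exceptional positions.* Flag the first event of each exceptional block. By Lemma 10, a closed interval of length $k_r$ contains at most $D'=(k_r+1)(r+1)|N|^2$ flags. For $d\le D'$ and $s\ge1$, tests at a position $j$ compare with $k_s$ the delay since the $d$th flag counted backwards from $j$, inclusive.

Let $i$ be exceptional. An untimed automaton starts at the block of $i$ and counts flags, up to $D'+1$. While the count $d$ is at most $D'$, the $d$th flag backwards has time stamp $\tau_i$. The tests just described then locate the current event relative to all thresholds. Once the count exceeds $D'$, all thresholds have passed. The automaton thus reconstructs the view and checks its membership in $L$.

Finally, $r$, $\log k_r$ and the logarithm of the size of the transition monoid are polynomial in the size of $M$. So there are exponentially many certificates, tuples and tests, each of at most exponential size. ∎

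**Proof of the remaining implications.** The implication 2 ⇒ 3 is trivial. The modalities of EMITL are tame by Proposition 4, so 3 ⇒ 2 follows from what we have just proved. Lemma 2.3 gives 2 ⇒ 4.

For 4 ⇒ 1, suppose that changing $\pi_s$ to $\pi_s'$ alters membership of (1), and that an automaton with $c$ clocks recognises the temporal definition. Realise the pattern with $2c+1$ intervals, after an initial event at time 0. In slot $k_s$, let each $J_j$ instead carry
$$z_s^\omega\pi_sz_s^{\omega-1}\;z_s^\omega\pi_s'z_s^{\omega-1},$$
with the first bracket at phase $t_j$ and the second at a phase $t'_j$. Set the witness proposition correctly and take an accepting run.

Some $J_j$ contains none of the phases of the reset times held by the clocks on entering or on leaving slot $k_s$. Move the events of this slot that have phases in $J_j$ by an increasing bijection of $J_j$ sending $t_j'$ to $t_j$. No guard changes its truth value:

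- A clock reset before the slot has its reset phase outside $J_j$.
- A clock reset and tested inside the slot keeps the value 0, or keeps a value in $(0,1)$.
- A clock tested after the slot was not last reset at a moved event.

So the new word is accepted. But the truth of $M$ at the $j$th marked event has changed and its witness has not, a contradiction. ∎

**Corollary 11.** Over finite timed words, non-adjacent PnEMTL, EMITL and $\mathrm{EMITL}_{0,\infty}$, all with past, are equally expressive.

*Proof.* EMITL is a fragment of non-adjacent PnEMTL. Apply Proposition 4 and Theorem 7 to each modality. ∎

## 5 Discussion

Theorem 5 replaces the four satisfiability results of [9] by a complete classification with matching bounds, and includes past modalities. For instance, the single expression $(aa)^*$ on intervals $(0,u)$ already gives $\mathbf F_{\omega^\omega}$-completeness.

Together, Theorems 5 and 7 show that two known logics are maximal among extensions by standard modalities. Adding to EMITL a standard modality that it cannot define, with its scalings, makes satisfiability $\mathbf F_{\omega^\omega}$-hard. Adding to RatMTL a standard past modality not definable in EMITL, again with its scalings, makes it undecidable.

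The lower bounds use both scaling and simultaneous events, as the logics of [9] permit. We have not classified a single fixed interval, strictly monotonic words or infinite words. For wild modalities that are not standard, Theorem 7 rules out translating their temporal definitions into timed automata, but we leave their exact complexity open.

# Appendix

## A Proof of Lemma 2

Write guards as conjunctions of inequalities, and regard all clocks as reset at the first event. Between consecutive resets of a clock, only one test of each inequality matters: the last for an upper bound, and the first for a lower bound. Call this test *decisive*.

For part 1, guess the run backwards, using one clock and a bounded number of bits per inequality. Reset that clock at each decisive test, and check it at the corresponding original reset.

For part 2, record the run and its decisive tests in fresh propositions. Their untimed consistency is regular, so it is expressible with further fresh propositions. Let $p$ mark the decisive tests of an inequality. At each reset that has such a test, assert $(\neg p)\,\mathsf U_J\,p$ or its negation, for the appropriate unbounded interval $J$.

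For part 3, guess the truth values of all subformulae. To verify $\mathsf{SRat}_IK$, start a run of the reversed NFA at every position. For each state, retain only the latest starting position if $I$ is an upper bound, and the earliest if it is a lower bound. Keep a clock for each retained position and remember their order. One clock test then decides the subformula. For URat, reverse this automaton by part 1.

The product has polynomially many clocks and locations of polynomial bit length. Its region graph [1] can be searched on the fly in polynomial space. ∎

## B Proof of Proposition 4

**Non-adjacent modalities.** Take the positive finite endpoints as thresholds. If $k_s$ is only a right endpoint, moving the $s$th pair of brackets to the right preserves truth. If it is only a left endpoint, moving the pair to the left does.

Now $z_s^{2\omega}\pi_s'z_s^\omega$ arises from $z_s^\omega\pi_sz_s^{2\omega}$ by moving the brackets to the right. The same holds with $\pi_s$ and $\pi'_s$ exchanged. Since $h(z_s^{2\omega})=h(z_s^\omega)$, tameness follows. This also covers URat on $[0,0]$ and on non-punctual intervals.

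**Rat modalities.** In the first row $r=0$, so there is nothing to check. For $[l,l]$, the window of (1) is an arbitrary factor of $z_1$. In the other rows it has the following form, where $z'$ ranges over the suffixes and $z''$ over the prefixes of the adjacent $z_s$:

- for $\langle l,u\rangle$, it is $z'z_1^\omega x_1z_2^\omega z''$;
- for $\langle l,\infty)$, it is $z'z_1^\omega x_1$;
- for $\langle0,l\rangle$, it is $(yv)^\omega x_0z_1^\omega z''$ or $(vy)^\omega vx_0z_1^\omega z''$.

Independence of $z'$ is (L), and independence of $z''$ is (R). In the last case, the part before $z_1^\omega$ ranges, up to syntactic equivalence, over the words $e^\omega x$ with $e$ nonempty. This gives (R₀).

**Punctual URat.** The modality is false when the bracket of $\pi_1$ is empty. So it is wild iff some word (1) satisfies it. Suppose one does, and write $v=v'v''$, where $v'$ ends at the mark. Then $v''(yv)^\omega x_0z_1^\omega a\in K$, with $z_1=ac$ and $a$ nonempty. This word equals $(v''yv')^\omega\,v''x_0a\,(ca)^\omega$, which has the stated form.

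Conversely, suppose $e^\omega xf^\omega\in K$. Take $v=e$ marked at its last letter, $y=\varepsilon$, $x_0=xf^{\omega-1}$, $z_1=f$ and $\pi_1=[f]$. Then (1) satisfies the modality. ∎

## C Completing the Proof of Lemma 6

We enforce (T3) and complete the construction for property 2. Take $H=2k_r+3$. A *labelling* is a tuple of private propositions used as the arguments of $M$. A token *asserts* a modality through the witness of a temporal definition.

On a frame, a timed automaton knows the block boundaries and the slot number modulo $2HR$. It can therefore check any MSO property of the word with these annotations.

### C.1 Non-punctual $\mathsf{Rat}_IK$

Let $k$ be the right endpoint of $I$ if the applicable condition (R) or (R₀) fails. Otherwise (L) fails, and we let $k$ be the left endpoint. Let $k'$ be the other endpoint.

**Tracks.** Fix an integer $Q\ge2$ greater than the finite endpoints. Let $E(0,a)$ and $E(1,a)$, for $a\in A$, be pairwise distinct powers of $Q$. Let $R_0$ be a sufficiently large multiple of $2k$, and put
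$$S(n,a)=nR+2k\,E(n\bmod2,a).$$
A *link* $(n,a,b)$ has length $\Delta=S(n+1,b)-S(n,a)$. It uses the modality $(\Delta/k)M$ with a labelling indexed by $(n\bmod H,a,b)$.

From a token in $S(n,a)$, the window has its *moving end* in slot $S(n+1,b)$. Its *fixed end* is next to the token if $k'=0$, and is the end of the word if $k'=\infty$. Otherwise it lies in the even *auxiliary slot* $S(n,a)+k'\Delta/k$. For live tokens this slot lies within the frame, by (T2).

An auxiliary slot is never a track. Modulo $R/k$, its difference from a track has the form
$$2\big((k-k')E+k'E'-kE''\big),$$
where $E,E',E''$ are powers of $Q$ and $E\ne E'$. After equal powers are collected, some coefficient is nonzero, and all coefficients are smaller than $Q$ in absolute value. So the expression is nonzero. For large $R_0$, its absolute value is less than $R/k$.

**The condition.** The automaton requires auxiliary slots to be empty. It requires each track to be a sequence of pairs of blocks, a *rise* followed by a *fall*. Rises are single events and are exactly the tokens. A block boundary of a track is *high* if it lies between a rise and its fall. All other boundaries, including the two outer ones, are *low*.

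For each link, each live token of $S(n,a)$ and each block boundary $g$ of $S(n+1,b)$, the automaton checks:

> (∗) The labels between $g$ and the token's fixed end spell a word of $K$ iff $g$ is high.

A live $a$-token asserts the modality of the link for $b=a$, and its negation for every $b\ne a$.

**Proof of (T3).** From phase $t$, the moving end follows exactly those events of the target track whose phase is $\prec t$. Here $\prec$ is $<$ or $\le$, depending only on $I$. Say that a pair *covers* $t$ if $\mathrm{ph}(\text{rise})\prec t$ but not $\mathrm{ph}(\text{fall})\prec t$.

By (∗), the phase of a live token $x$ is covered in the next round on its own track, and on no other. Let $x^+$ be the rise of the covering pair. Suppose that $y$ is live, has another letter, and $\mathrm{ph}(x)<\mathrm{ph}(y)$. If $\mathrm{ph}(y^+)\prec\mathrm{ph}(x)$, then the pair of $y^+$ would cover $\mathrm{ph}(x)$, which is impossible. Since $\mathrm{ph}(x^+)\prec\mathrm{ph}(x)$, we get $\mathrm{ph}(x^+)<\mathrm{ph}(y^+)$.

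**Property 2.** Suppose that (R) or (R₀) fails for $x,y,z$, and put $Z=(yz)^\omega$. For a prefix $p$ of $ZZ\cdots$, membership of $xZp$ in $K$ is a non-constant function of $|p|\bmod|Z|$. So some rejected residue is followed by an accepted one. Absorb the corresponding prefix into $x$, and let $z$ now be the corresponding rotation of $Z$. Then, for all $j\ge0$,
$$xz^j\notin K,\qquad xz^jz[1]\in K,$$
where $z[1]$ is the first letter of $z$. For (R₀) we also have a nonempty $e$ with $ex$ syntactically equivalent to $x$. Passing to powers, we may assume $|e|=|z|$.

If (L) fails, the same argument gives $x,z$ such that $z^jx\notin K$, while deleting the first letter of $z^{j+1}x$ gives a word of $K$. In all cases put $d=|z|$, which is at least 2.

Give each fall $d-1$ events. Inside $J_j$, let the rise of the $j$th write move strictly to the left from round to round, and put its falls to the right of all its rises. Each live token is then covered exactly as required. A boundary is high when the number of earlier events in its track is $1$ modulo $d$, and low when it is $0$.

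It remains to satisfy (∗). Let $C(m)$ be the number of events at times $\le m$. We label each link, and prescribe $C$ modulo $d$ up to a common shift, as follows.

- **Case $0<k'<k$.** Write $xzz\cdots$ from the auxiliary slot onwards. Prescribe $C\equiv0$ on auxiliary slots and $C\equiv|x|$ on tracks.
- **Case $k'>k$.** Write $\cdots zzx$, ending at the fixed end. Prescribe $C\equiv0$ on tracks. Prescribe $C\equiv|x|$ on auxiliary slots, or at time $\ell R$ if $k'=\infty$.
- **Case $k'=0$.** If $S(n,a)$ has $\nu$ tokens, their fixed ends are the gaps $C(S(n,a))+\delta+jd$ for $0\le j<\nu$. Here $\delta\in\{0,1\}$ depends only on $I$. Write $e^\nu xzz\cdots$ from the first of these gaps. Prescribe $C\equiv n(|x|+\delta)$ on the tracks of round $n$.

If the ticks are large enough, each target track is then labelled by whole copies of $z$, and (∗) holds. For finite $k'$, links with the same index occupy disjoint stretches of time, by the choice of $H$. For $k'=\infty$, one labelling serves all links.

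Finally, $C(2m)-C(2m-2)$ is the size of slot $2m-2$ plus the number of events in $[2m-1,2m]$. So sufficiently large $d_m$ with suitable residues meet all these requirements.

### C.2 Punctual Rat and URat

Let $I=[k,k]$, and use the tracks of C.1 with only the links $(n,a,a)$. The automaton requires each block of a track to contain exactly one token.

A live token asserts the modality of its link. For $\mathsf{Rat}_IK$ with $\varepsilon\in K$ it asserts the negation instead, so for Rat we may assume $\varepsilon\notin K$. The assertion forces an event exactly $\Delta$ later. The token in that block has the same phase, which gives (T3).

For property 2, keep the phase of each write constant. For Rat, label every track block by a fixed nonempty word of $K$. The ticks are unconstrained.

For URat, Proposition 4 gives, after passing to powers, words $e,f$ of a common length $d\ge1$ and a word $x$ such that $e^ixf^j\in K$ for all $i,j\ge1$. Use blocks of $d$ events with the token last. Label and count as in the case $k'=0$ of C.1, with $z=f$ and $\delta=d$. The labels after a live token, up to and including its successor, then spell a word $e^ixf^j$.

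### C.3 Bounded Modalities with a Neutral Letter

Take a pattern in which changing $\pi_s$ to $\pi_s'$ alters membership. Put $R_0=2k_s$ and $\lambda=R/k_s$. All tracks of a round coincide: $S(n,a)=nR$.

**The condition.** Each token lies in a marked *unit*, a set of consecutive blocks of its slot. Distinct tokens have disjoint units. For each residue $c$ modulo $H$ and each letter $a$, there are two labellings. The automaton checks that:

- they agree outside the units of $a$-tokens in rounds congruent to $c+1$;
- on each such unit, they spell the same word once neutral letters are erased.

A live $a$-token in a round congruent to $c$ asserts that $\lambda M$ has different truth values under the two labellings.

**Proof of (T3).** Let $x$ be such a token, in round $n$. Only the $s$th bracket of its view falls in slot $(n+1)R$. Later rounds in which the labellings can differ lie beyond the last bracket.

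Suppose that $\mathrm{ph}(x)$ lay outside the closed phase span of every $a$-unit of round $n+1$. Then the two views would agree up to neutral letters and $w_r$, contradicting the assertion. So let $x^+$ be the token of the $a$-unit whose span contains $\mathrm{ph}(x)$. Distinct units have disjoint spans, which gives (T3).

**Property 2.** Keep the phase $t_j$ of each write constant. For each $n$ and $a$, realise the pattern for $\lambda M$, shifted by $nR$, with the live $a$-tokens of round $n$ as its marked events. All other events of the realisation are fresh. They lie in the even slots $nR+\lambda k_0,\dots,nR+\lambda k_r$.

In slot $(n+1)R$, use two separate sets of events for each relevant $J_j$. One spells $z_s^\omega\pi_sz_s^{\omega-1}$ in the first labelling, and the other spells $z_s^\omega\pi'_sz_s^{\omega-1}$ in the second. All labels not yet specified are neutral. The unit of the token of the $j$th write consists of all events of its slot with phase in $J_j$.

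Realisations that share labellings are disjoint in time, by the choice of $H$. Hence the automaton's checks hold. Under the two labellings, the views of a live token behave as (1) with $\pi_s$ and with $\pi_s'$ respectively, so its assertion holds. The ticks are unconstrained. ∎
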